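\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\df}{\textbf}
\newcommand{\solve}{\text{\tt Solve}}
\newcommand{\Gppl}{G_{\text{\rm ppl}}}
\newcommand{\Gpuz}{G_{\text{\rm puz}}}
\newcommand{\Bin}{\text{\rm Binomial}}
\newcommand{\Poisson}{\text{\rm Poisson}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of sharp nucleation scaling\\[4pt] in jigsaw percolation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Gravner and Sivakoff found the exact asymptotics of the critical probability for jigsaw percolation on the two-dimensional torus when corners fit automatically and other pieces need $\sigma$ verifications. Their lower bound adapts Holroyd's method of hierarchies. We give a short proof of their theorem, for every $\sigma$, whose only outside ingredient is the BK inequality. Hierarchies are replaced by one weighted sum over rectangles, which satisfies a quadratic inequality and therefore stays small. The same argument gives the sharp transition for the ring puzzle.

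\medskip
\noindent 2020 {\it Mathematics Subject Classification\/}: 60K35

\medskip
\noindent{\it Key words and phrases\/}: BK inequality, jigsaw percolation, nucleation, sharp transition

\section{Introduction}

Place a puzzle piece at each site of the torus $\bZ_n^2$, so that neighboring pieces fit together, and hand every piece to a different person. Some pairs of people, chosen at random, know each other. Can they finish the puzzle by repeatedly combining the parts they have already assembled? Jigsaw percolation, due to Brummitt, Chatterjee, Dey, and Sivakoff \cite{BCDS}, makes this question precise. We use the three-parameter version of Gravner and Sivakoff \cite{GS}.

A finite set $V$ carries two graphs. The \df{puzzle graph} $\Gpuz$ is deterministic and connected. The \df{people graph} $\Gppl$ contains each pair of vertices independently with probability $p$. Two vertices adjacent in both graphs are \df{doubly connected}. Fix thresholds $\sigma\ge1$ and $\theta\ge\tau\ge1$. We call disjoint sets $W,W'\subset V$ \df{joined} if, possibly after exchanging their roles, some $v\in W$ satisfies one of the following:
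\begin{itemize}
\item[(J1)] $v$ is doubly connected to a vertex of $W'$;
\item[(J2)] $v$ has at least $\theta$ puzzle neighbors in $W'$;
\item[(J3)] $v$ has at least $\tau$ puzzle neighbors and at least $\sigma$ people neighbors in $W'$.
\end{itemize}
The process starts from the partition of $V$ into singleton clusters. At each step one draws an edge between every two joined clusters and merges each component of the resulting graph. Let $\solve$ be the event that a single cluster is left in the end. The \df{critical probability} $p_c$ is the value of $p$ at which $\bP(\solve)=1/2$. The transition is \df{sharp} if, for each $\epsilon>0$, this probability tends to $0$ at $(1-\epsilon)p_c$ and to $1$ at $(1+\epsilon)p_c$ as $|V|\to\infty$.

\subsection{Result for the two-dimensional torus}

Our aim is a simple proof of Theorem 7 of \cite{GS}, which its authors single out as their most substantial result. Put
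$$
g(x)=-\log(1-e^{-x}),\qquad h(x)=g\left(\frac{x^{2\sigma+1}}{\sigma!}\right),\qquad \nu_\sigma=\int_0^\infty h(x)\,dx .
$$

\begin{introthm}[Gravner and Sivakoff]\label{torus}
Let $\Gpuz$ be the nearest-neighbor torus $\bZ_n^2$, with $\tau=1$ and $\theta=2$. For every $\sigma\ge1$ the transition is sharp, and
$$
\lim_{n\to\infty}p_c\,(\log n)^{2+1/\sigma}=\nu_\sigma^{2+1/\sigma}.
$$
\end{introthm}

The difficulty lies in the lower bound on $p_c$, where one must control all the ways in which clusters can grow and merge. The proof in \cite{GS} first bounds the probability of solving a small rectangle. It then estimates the probability of growth across a thin frame, by a case analysis with seven auxiliary events. The rest is referred to Sections 6--10 of Holroyd's paper on bootstrap percolation \cite{Hol}. There one records the merges in a tree called a hierarchy, counts the hierarchies, and bounds the probability of each by comparing all its leaves with one auxiliary rectangle.

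We instead multiply the probability that a rectangle $R$ is spanned by $e^{\Phi(R)}$, where $\Phi(R)$ slightly underestimates the cost of growing $R$ line by line. Let $Z_k$ be the sum of these weights over the rectangles of semiperimeter at most $k$ in a region of critical size. Undoing a bounded number of merges gives
\begin{equation}\label{recursion}
Z_{k+1}\le \tfrac12 Z_k+C\,(Z_k^2+\epsilon),
\end{equation}
with $C$ constant and $\epsilon\to0$. The three terms account for growth, for merges of two nontrivial clusters, and for doubly connected pairs. By induction $Z_k\le1$ for all $k$, so $R$ is spanned with probability at most $e^{-\Phi(R)}$. No hierarchies are built, and neither small rectangles nor the corners of a frame need separate treatment.

Several ingredients are not new. The construction for the upper bound is that of \cite{GS}; we only shorten the estimates. The reduction to a cluster of critical size is due to Aizenman and Lebowitz \cite{AL}. From Holroyd \cite{Hol} we take disjoint spanning, the grouping of growth steps into blocks, and the idea of a path cost that is minimized on the diagonal by convexity. The form of the cost for this model is from \cite{GS}. Our contribution is to combine these through (\ref{recursion}).

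\subsection{Results for the ring and for general puzzle graphs}

Two more results, Theorems 4 and 1 of \cite{GS}, take little additional work. They play no part in the proof of Theorem~\ref{torus}. Write $g_\sigma(x)=-\log\bP(\Poisson(x)\ge\sigma)$ and $\lambda_\sigma=\int_0^\infty g_\sigma(x)\,dx$.

\begin{introthm}[Gravner and Sivakoff]\label{ring}
Let $\Gpuz$ be the ring $\bZ_n$, with $\tau=1$ and $\theta=\infty$. For every $\sigma\ge1$ the transition is sharp, and $p_c\log n\to\lambda_\sigma$.
\end{introthm}

\begin{introthm}[Gravner and Sivakoff]\label{general}
Let $\Gpuz$ have $N$ vertices and maximum degree $D=D(N)$, with $\sigma=\tau=1$ and $\theta=\infty$. If $pD\log N\le1/30$, then $\bP(\solve)\to0$ as $N\to\infty$.
\end{introthm}

We mention some related work. Hartarsky and Teixeira \cite{HT} obtain very precise results for bootstrap percolation without using hierarchies directly, but they take Holroyd's bound as an a priori input. Quadratic equations for generating functions give lower bounds in Catalan percolation \cite{AHK}, and (\ref{recursion}) is in the same spirit. For jigsaw percolation with a random puzzle graph, the order of the threshold was found in \cite{BRSS} and its constant in \cite{CKM}. We know of no earlier proof of Theorem~\ref{torus} besides the original one.

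Section 2 collects some elementary facts. Sections 3 and 4 prove the two halves of Theorem~\ref{torus}, and Sections 5 and 6 prove Theorems~\ref{ring} and~\ref{general}. We end with two questions.

\section{Preliminaries}

Define \df{solved} sets recursively: every singleton is solved, and so is the union of two disjoint solved sets that are joined. Solved sets are $\Gpuz$-connected. The event that $W$ is solved is increasing and depends only on the people edges inside $W$.

\begin{lemma}\label{solved}
The event $\solve$ occurs if and only if $V$ is solved.
\end{lemma}

\begin{proof}
Joined sets stay joined when they are enlarged, as long as they remain disjoint. Hence the clusters of a component can be merged one at a time, and every cluster of the process is solved. Conversely, no two final clusters are joined, so by induction every solved set lies within one final cluster.
\end{proof}

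The next lemma is the observation of \cite{AL}.

\begin{lemma}\label{AL}
Let $s$ be a function on subsets of $V$ with $s(W\cup W')\le s(W)+s(W')$, and suppose that $s(\{v\})\le k<s(V)$ for all $v$. On $\solve$, there is a solved set $W$ with $k<s(W)\le 2k$.
\end{lemma}

\begin{proof}
A minimal solved set with $s>k$ is the union of two solved sets with $s\le k$.
\end{proof}

Let $\beta(m)=\bP(\Bin(m,p)\ge\sigma)$. By asking for a success in each of $\sigma$ groups of $\lfloor m/\sigma\rfloor$ trials, we get
\begin{equation}\label{binomial}
\beta(m)\ge\left(1-e^{-pm/(2\sigma)}\right)^\sigma\qquad\text{for }m\ge\sigma.
\end{equation}

Increasing events $A_1,\dots,A_d$ \df{occur disjointly} if there are pairwise disjoint sets of people edges $F_1,\dots,F_d$, all present, such that the presence of $F_i$ guarantees $A_i$. The \df{BK inequality} \cite{BK} states that this has probability at most $\bP(A_1)\cdots\bP(A_d)$.

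\section{Two-dimensional torus puzzle: upper bound}

In this section and the next we are in the setting of Theorem~\ref{torus}. Fix $\gamma>0$ and let
$$
L=\gamma^{-1}\log n,\qquad p=L^{-2-1/\sigma}.
$$
Thus $n=e^{\gamma L}$, $(pL^2)^\sigma=1/L$, and $L\to\infty$. Since $\solve$ is increasing, it suffices to show that $\bP(\solve)$ tends to $1$ when $\gamma>\nu_\sigma$ and to $0$ when $\gamma<\nu_\sigma$.

\begin{prop}\label{upper}
If $\gamma>\nu_\sigma$, then $\bP(\solve)\to1$.
\end{prop}

\begin{proof}
Let $Q_k=[1,k]^2$ and $K=\lceil L^3\rceil$. The square $Q_\sigma$ is solved if all its puzzle edges are people edges. Suppose that $Q_k$ is solved, and that each of $\{k+1\}\times[1,k]$ and $[1,k]\times\{k+1\}$ contains a vertex with at least $\sigma$ people neighbors in $Q_k$. These two vertices can be added by (J3), and the rest of $Q_{k+1}$ by (J2). All these requirements concern disjoint sets of edges, so
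$$
\bP(Q_K\text{ is solved})\ge p^{2\sigma^2}\prod_{k\ge\sigma}\left(1-(1-\beta(k^2))^k\right)^2
\ge p^{2\sigma^2}\exp\Big(-2\sum_{k\ge\sigma}g\big(k\beta(k^2)\big)\Big).
$$
Write the last sum as $L$ times an integral over $x$, with $k=\lceil xL\rceil$. For fixed $x>0$ we have $pk^2\to0$, and so
$$
k\beta(k^2)\sim k(pk^2)^\sigma/\sigma!\to x^{2\sigma+1}/\sigma!.
$$
By (\ref{binomial}), $k\beta(k^2)\ge c\min(x,x^{2\sigma+1})$ whenever $k\ge\sigma$, with $c=c(\sigma)>0$. As $g(c\min(x,x^{2\sigma+1}))$ is integrable on $(0,\infty)$, dominated convergence shows that the sum is $(\nu_\sigma+o(1))L$. Hence $Q_K$ is solved with probability at least $e^{-(2\nu_\sigma+o(1))L}$.

The torus contains $\lfloor n/K\rfloor^2=e^{(2\gamma+o(1))L}$ disjoint translates of $Q_K$. They are solved independently, so with probability tending to $1$ one of them is solved. By (\ref{binomial}) and $pK^2\ge L^3$, the probability that some vertex outside some translate has fewer than $\sigma$ people neighbors in it is at most $n^4\sigma e^{-L^3/(2\sigma)}\to0$. If there is no such vertex, a solved translate absorbs the whole torus by (J3), one vertex at a time.
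\end{proof}

\section{Two-dimensional torus puzzle: lower bound}

Fix constants $0<2a<b$. For a set $W$, let $s(W)$ be the number of rows plus the number of columns that it meets. We work inside a rectangle $\Lambda$ with $s(\Lambda)\le 4bL$. Since $4bL<n$ for large $L$, we may regard $\Lambda$ as a subset of $\bZ^2$. All estimates are uniform in $\Lambda$.

The \df{box} of a subset of $\Lambda$ is the smallest rectangle containing it. A rectangle is \df{spanned} if it is the box of a solved set with at least two vertices.

We first define the cost of growth. Let
$$
f(x,y)=g\left(\frac{(a+x/L)^{\sigma+1}(a+y/L)^\sigma}{\sigma!}\right).
$$
A \df{path} starts at $(0,0)$ and takes finitely many unit steps north or east. A north step from $(x,y)$ costs $f(x,y)$, and an east step costs $f(y,x)$. Let $\Phi(x,y)$ be the infimum of the total cost over paths that end in $[x,\infty)\times[y,\infty)$. For a rectangle $R$ with $x$ columns and $y$ rows, put $\Phi(R)=\Phi(x,y)$.

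\begin{lemma}\label{cost}
The function $\Phi$ is nondecreasing in both variables, and for integers $x,y,i,j\ge0$:
\begin{itemize}
\item[\rm(i)] $\Phi(x+i,y+j)\le\Phi(x,y)+\Phi(i,j)$;
\item[\rm(ii)] $\Phi(x+i,y+j)\le\Phi(x,y)+if(y,x)+jf(x,y)$;
\item[\rm(iii)] $\Phi(x,y)\ge 2L\int_{2a}^b h(t)\,dt$, provided that $x+y\ge 2bL$ and $L\ge 1/a$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity holds by definition. As $f$ decreases in both variables, (i) and (ii) follow by concatenating paths.

For (iii), take a path $(x_k,y_k)_{0\le k\le m}$ with $m\ge2bL$. We compare it with the diagonal by means of area. Put
$$
A_k=(a+x_k/L)(a+y_k/L),\qquad r_k=a+\frac k{2L},\qquad t_k=\frac{r_k+r_{k+1}}2 .
$$
Since $x_k+y_k=k$, we have $A_k\le r_k^2\le t_k^2$. Let $\ell_k$ be the factor of $A_k$ that the next step leaves unchanged. Then $\ell_k=L(A_{k+1}-A_k)$ and $t_k=L(r_{k+1}^2-r_k^2)$, so
\begin{equation}\label{area}
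\sum_{k<j}(t_k-\ell_k)=L(r_j^2-A_j)\ge0\qquad\text{for all }j\le m.
\end{equation}
The function $g$ is decreasing and convex, with $g'(z)=-1/(e^z-1)$. Therefore the step from $(x_k,y_k)$ costs
$$
g\left(\frac{\ell_kA_k^\sigma}{\sigma!}\right)\ge g\left(\frac{\ell_kt_k^{2\sigma}}{\sigma!}\right)\ge h(t_k)+c_k(t_k-\ell_k),
$$
where $c_k=t_k^{-1}z_k/(e^{z_k}-1)$ and $z_k=t_k^{2\sigma+1}/\sigma!$. The $c_k$ are positive and decreasing, so (\ref{area}) and summation by parts give $\sum_{k<m}c_k(t_k-\ell_k)\ge0$. The path thus costs at least $\sum_{k<m}h(t_k)\ge2L\int_{t_0}^{t_m}h(t)\,dt$. Finally, $t_0\le2a$ and $t_m\ge b$.
\end{proof}

A \df{line} of a rectangle $R$ is one of its rows or columns. Call a line $I$ \df{active} if some $v\in I$ is doubly connected to a vertex of $R\setminus I$ or has at least $\sigma$ people neighbors in $R\setminus I$. For rectangles $S\subset R$, exactly $d(S,R)=s(R)-s(S)$ lines of $R$ miss $S$. Let $G(S,R)$ be the event that these lines are active disjointly. This event does not depend on the edges inside $S$.

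The shift by $a$ in the definition of $f$ makes each line slightly less likely to be active than its cost suggests.

\begin{lemma}\label{growth}
There is $\rho=\rho(a,b,\sigma)\in(0,1)$ with the following property. For each fixed $M$ and all large $L$, any rectangles $S\subset R\subset\Lambda$ with $d(S,R)\le M$ satisfy
$$
\bP(G(S,R))\le\rho^{\,d(S,R)}\,e^{\Phi(S)-\Phi(R)}.
$$
\end{lemma}

\begin{proof}
Let $S$ have $x=\xi L$ columns and $y=\eta L$ rows. A row of $R$ has at most $\xi L+M$ vertices. They make it active independently, each with probability at most
$$
2p+\frac{(p|R|)^\sigma}{\sigma!}=\frac1L\left(\frac{(\xi\eta)^\sigma}{\sigma!}+o(1)\right).
$$
So the row is active with probability at most $1-\exp(-\xi^{\sigma+1}\eta^\sigma/\sigma!)+o(1)$, uniformly over $(\xi,\eta)\in[0,4b]^2$. Replacing $(\xi,\eta)$ by $(a+\xi,a+\eta)$ turns the main term into $e^{-f(x,y)}$. By compactness, this increases it by at least $2\delta$, for some $\delta=\delta(a,b,\sigma)>0$. With $\rho=1-\delta$ and $L$ large, a row is therefore active with probability at most $e^{-f(x,y)}-\delta\le\rho e^{-f(x,y)}$. Likewise, a column is active with probability at most $\rho e^{-f(y,x)}$. Now apply the BK inequality and Lemma~\ref{cost}(ii).
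\end{proof}

Call a rectangle a \df{seed} if it consists of two doubly connected vertices. Call it \df{split} if it is the box of $S_1\cup S_2$, where $S_1$ and $S_2$ are proper subrectangles that have connected union and are spanned disjointly.

\begin{lemma}\label{peel}
Let $M\ge1$ be an integer and let $R$ be spanned. Then $G(S,R)$ occurs for some rectangle $S\subset R$ such that either
\begin{itemize}
\item $d(S,R)=M$ and $S$ is spanned; or
\item $d(S,R)<M$ and $S$ is a seed or is split.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a rectangle $T$ is spanned, but is neither a seed nor split. Take a minimal solved set with box $T$, and write it as the union of two disjoint solved sets that are joined. By minimality, both parts have boxes smaller than $T$. If both were singletons, $T$ would be a seed. If neither were, $T$ would be split, since disjoint sets are solved by disjoint sets of edges.

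So one part is a singleton $\{v\}$, and the box $T'$ of the other is spanned. Moreover, $T\setminus T'$ is a single line of $T$, and it contains $v$. Since $v$ has only one puzzle neighbor in $T'$, rule (J2) does not apply. Hence $v$ is doubly connected to a vertex of $T'$ or has at least $\sigma$ people neighbors in $T'$. (If (J3) holds with $W'=\{v\}$, then so does (J1).)

Start from $T=R$ and keep replacing $T$ by $T'$. Stop after $M$ steps, or earlier on reaching a seed or a split rectangle, and call the last rectangle $S$. Each step shows that the line of $R$ containing $T\setminus T'$ is active, by edges that lie inside $T$ but not inside $T'$. These sets of edges are disjoint for different steps, so $G(S,R)$ occurs.
\end{proof}

We come to the main step.

\begin{prop}\label{key}
For all large $L$, every rectangle $\Lambda$ with $s(\Lambda)\le4bL$ is spanned with probability at most $e^{-\Phi(\Lambda)}$.
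\end{prop}

\begin{proof}
With $\rho$ from Lemma~\ref{growth}, fix $M\ge1$ so large that $C=(M+1)^4$ satisfies $C\rho^M\le1/2$. Put
$$
w(R)=e^{\Phi(R)}\,\bP(R\text{ is spanned}),\qquad Z_k=\sum_{R\subset\Lambda,\ s(R)\le k}w(R).
$$
Whether $S$ is spanned, a seed, or split depends only on the edges inside $S$, and so is independent of $G(S,R)$. Lemmas~\ref{growth} and~\ref{peel} therefore give
\begin{equation}\label{one}
w(R)\le\rho^M\sum_{\substack{S\subset R\\ d(S,R)=M}}w(S)
+\sum_{\substack{S\subset R\\ d(S,R)<M}}e^{\Phi(S)}\big[\bP(S\text{ is split})+\bP(S\text{ is a seed})\big].
\end{equation}

If $S$ is the box of a connected union $S_1\cup S_2$, each of its side lengths is at most the sum of the corresponding side lengths of $S_1$ and $S_2$. Hence $\Phi(S)\le\Phi(S_1)+\Phi(S_2)$ by Lemma~\ref{cost}. The pair $(S_1,S_2)$ determines $S$, and proper subrectangles have smaller $s$. So the BK inequality gives
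$$
\sum_{S\subset\Lambda,\ s(S)\le k+1}e^{\Phi(S)}\,\bP(S\text{ is split})\le Z_k^2 .
$$
There are at most $2|\Lambda|$ rectangles with two vertices, and each has $\Phi\le3f(0,0)=3h(a)$. So
$$
\sum_{S\subset\Lambda}e^{\Phi(S)}\,\bP(S\text{ is a seed})\le\epsilon:=2(4bL)^2p\,e^{3h(a)},
$$
and $\epsilon\to0$ because $pL^2\to0$.

Now sum (\ref{one}) over $R\subset\Lambda$ with $s(R)\le k+1$. A given $S$ appears for at most $C$ rectangles $R$, since each of its four sides moves out by at most $M$. We obtain (\ref{recursion}):
$$
Z_{k+1}\le\tfrac12Z_k+C\,(Z_k^2+\epsilon).
$$
Take $L$ so large that $\epsilon\le(4C)^{-2}$. Then $Z_k\le1/(4C)$ implies $Z_{k+1}\le1/(4C)$. As $Z_2=0$, this bound holds for every $k$. In particular, $w(\Lambda)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
By Proposition~\ref{upper}, only the case $\gamma<\nu_\sigma$ remains. Choose $a$ and $b$ so that $\int_{2a}^bh(t)\,dt>\gamma$. On $\solve$, Lemma~\ref{AL} provides a solved, hence connected, set $W$ with $2bL<s(W)\le4bL$. The product of its two projections is a spanned rectangle with the same value of $s$. There are at most $n^2(4bL)^2$ such rectangles. By Proposition~\ref{key} and Lemma~\ref{cost}(iii),
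$$
\bP(\solve)\le(4bL)^2\exp\left(2\gamma L-2L\int_{2a}^bh(t)\,dt\right),
$$
which tends to $0$.
\end{proof}

\section{Ring puzzle: sharp transition}

On the ring, a region of critical size contains a doubly connected pair with probability bounded away from $0$. We therefore sum over intervals up to translation.

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $L=\gamma^{-1}\log n$ and $p=1/L$.

Suppose that $\gamma>\lambda_\sigma$. Growing from the left end shows that an interval of length $K=\lceil L^3\rceil$ is solved with probability at least $p^\sigma\prod_{k\ge\sigma}\beta(k)$. This equals $e^{-(\lambda_\sigma+o(1))L}$ by dominated convergence, since $-\log\beta(\lceil xL\rceil)$ tends to $g_\sigma(x)$ and, by (\ref{binomial}), is at most $\sigma g(x/(2\sigma))$ when $\lceil xL\rceil\ge\sigma$. So with probability tending to $1$, one of $\lfloor n/K\rfloor$ disjoint intervals of length $K$ is solved. As in Proposition~\ref{upper}, it absorbs the ring, except with probability at most $n^2\sigma e^{-L^2/(2\sigma)}\to0$.

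Suppose that $\gamma<\lambda_\sigma$, and choose $0<a<b$ with $\int_a^bg_\sigma>\gamma$. The function
$$
\Phi(x)=\sum_{j=0}^{x-1}g_\sigma(a+j/L)
$$
is increasing and subadditive. For intervals $S\subset R$ with $|R|\le2bL$, let $d(S,R)=|R\setminus S|$. Call $v\in R$ active if it is doubly connected within $R$ or has at least $\sigma$ people neighbors in $R$. Let $G(S,R)$ be the event that the vertices of $R\setminus S$ are active disjointly. When $d(S,R)\le M$ and $L$ is large, each of them is active with probability at most
$$
2p+\beta(|S|+M)=\bP(\Poisson(|S|/L)\ge\sigma)+o(1)\le\rho\,e^{-g_\sigma(a+|S|/L)}.
$$
Here $\rho=\rho(a,b,\sigma)<1$ exists by compactness, as before. By the BK inequality, the bound of Lemma~\ref{growth} holds.

A solved interval with at least two vertices is a seed, or splits into two disjoint solved intervals with at least two vertices each, or arises from a solved interval by attaching one end vertex through (J1) or (J3). Removing such end vertices gives Lemma~\ref{peel}, and hence (\ref{one}), with ``spanned'' read as ``solved, with at least two vertices.'' Let $Z_k$ be the sum of $w(R)$ over one interval $R$ of each length $2,\dots,k$, where $k\le2bL$. An interval $S$ has at most $C=(M+1)^2$ extensions $R$ with $d(S,R)\le M$, and a split is determined up to translation by the lengths of its left and right parts. Choosing $M$ with $C\rho^M\le1/2$, we obtain (\ref{recursion}) with $Z_1=0$ and $\epsilon=pe^{2g_\sigma(a)}\to0$.

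Thus an interval of length $x\in[2,2bL]$ is solved with probability at most $e^{-\Phi(x)}$. Lemma~\ref{AL}, with $s(W)=|W|$, gives $\bP(\solve)\le 2bLn\exp(-L\int_a^bg_\sigma)\to0$.
\end{proof}

\section{General graphs: lower bound}

Here it is enough to count spanning trees, as is done for random puzzle graphs in \cite{BRSS}.

\begin{proof}[Proof of Theorem~\ref{general}]
Since $\theta=\infty$, solved sets are connected in both graphs. There are at most $4^{k-1}$ rooted plane trees with $k$ vertices, and each has at most $ND^{k-1}$ embeddings in $\Gpuz$. So at most $N(4D)^{k-1}$ sets of size $k$ are $\Gpuz$-connected. By Cayley's formula, each is $\Gppl$-connected with probability at most $k^{k-2}p^{k-1}$. Lemma~\ref{AL}, with $s(W)=|W|$, gives
$$
\bP(\solve)\le N\sum_{\log N<k\le2\log N}(4Dkp)^{k-1}\le N\sum_{k>\log N}(8/30)^{k-1}.
$$
This tends to $0$ because $8/30<1/e$.
\end{proof}

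\section*{Open problems}

\begin{itemize}
\item[(i)] We keep $a$, $b$, and $M$ fixed as $L\to\infty$. What rate of convergence in Theorem~\ref{torus} can be obtained from (\ref{recursion}) by letting them vary? The true rate is asked for in \cite{GS}.
\item[(ii)] Does the same recursion give equally short proofs for the torus with $\tau=\theta=2$ and for the bootstrap percolation models of \cite{Hol}? The seeds would have to be larger there, so that their total weight still tends to $0$.
\end{itemize}

\end{document}
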